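\documentclass[aps,prd,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Identifying lensed gravitational waves among overlapping mergers with a calibrated and asymptotically optimal test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unrelated mergers that share an analysis window can imitate the lensed images of one gravitational-wave source. A recent neural classifier recovers $35.2\%$ of lensed events at a nominal $1\%$ false-positive rate, but its actual rate reaches $26\%$ under a change of binary population. We construct a test whose false-positive rate is guaranteed. It subtracts one merger, reinjects it with new parameters, and maximizes the resulting $p$-value over what was subtracted. The guarantee holds at every signal-to-noise ratio $\rho$, for any noise distribution and any number of overlapping mergers. It needs only an upper envelope on the parameter density of one merger. We combine this calibration with a score that measures how far one image detaches from a common-source fit. For dominant-mode signals in Gaussian noise, we prove that the efficiency obeys an explicit $\chi^2$ law while the false-positive rate falls as $\rho^{-d}$. Here $d=2$ for the mass plane, and $d=5$ when the two-detector response is added. We also prove a converse. For two loud images in a $0.6\,{\rm s}$ window, no test with the same guarantee reaches this efficiency at a false-positive rate more than $7\%$ lower. In a Newtonian example, the leading-order efficiency at $\rho=24$ and a $1\%$ false-positive rate is about $95\%$. The efficiency results are asymptotic and have not been evaluated on the simulations used for the neural classifier.
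\end{abstract}

\maketitle

\section{Introduction}

A compact lens can split a gravitational wave (GW) into images that arrive within a fraction of a second and interfere in the detector \cite{Takahashi,Liu}.
Such events would probe intermediate-mass lenses and dark matter substructure.
They also have a natural impostor.
Two unrelated binaries with similar chirp masses can produce strong Bayesian support for microlensing \cite{RaoN}, and an overlapping-signal model has been examined for the lensing candidate GW231123 \cite{Hu}.
A useful test must therefore separate repeated copies of one source from a superposition of several sources.

Most existing searches address neighboring problems.
For well-separated events, one can compare posteriors, detector phases, or strain data \cite{Haris,Barsode,Ezquiaga,Kopty}, and the rate of chance agreement has been measured by simulation \cite{Caliskan}.
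These methods analyze each image in its own data segment.
For overlapping images, two-image matched filters now recover much of the lost signal-to-noise ratio (SNR) \cite{Wadekar,Roy}.
Reference~\cite{Roy} also identifies $71\%$ of its lensed injections at a $1\%$ false-alarm probability, measured against single unlensed signals.

The closest work is that of Sun, Guo, Zhang, and Zhang \cite{Sun}, who posed the problem studied here.
They rank two to five images against two to five unrelated mergers by fusing waveform features with a learned posterior for the common masses.
For an observationally motivated population, they obtain $35.2\%$ efficiency at a nominal $1\%$ false-positive rate (FPR), with $50\%$ efficiency at network SNR 33.5.
They identify two limitations.
The threshold depends on the simulated multiple-merger population, and their nominal $1\%$ becomes an actual $26\%$ when that population changes.
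The false alarms are also concentrated among loud events, where more information should be available.

We address both limitations analytically.
If the mergers are unrelated, the parameters of one of them remain random after everything else in the window is fixed.
This single random merger is enough to control the FPR, so the other mergers and the noise need no model.
The construction combines conditional randomization \cite{Candes} with maximization over nuisance parameters \cite{Dufour}.
Our ranking statistic is a score statistic \cite{RaoC}, related to GW $\chi^2$ discriminators that project the data orthogonally to a signal family \cite{Allen,Dhurandhar}.
These ingredients are established.
The new results are their use for an unobserved component of a superposition, a sharp FPR bound that is uniform over all interfering signals, and a matching limit on every other test.

Section~\ref{sec:method} defines the signals, the testing problem, and the test.
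Section~\ref{sec:results} gives the results and discusses their scope, and Sec.~\ref{sec:conclusion} concludes.
The longer proofs are in the appendices.

\section{Method}
\label{sec:method}

\subsection{Signal model}

We consider the LIGO Hanford (H) and Livingston (L) detectors.
Whitened positive-frequency signals form a complex Hilbert space with product $\langle v,w\rangle$.
Projections refer to the real product $(v|w)={\rm Re}\langle v,w\rangle$.
For Gaussian noise $n$, the variable $(n|v)$ is normal with mean zero and variance $\|v\|^2$.

Let $e_I(\theta,t)$ be the unit-norm dominant-mode template in detector $I$, with intrinsic parameters $\theta$ and arrival time $t$.
One merger contributes $\rho A\,u(t,\lambda)$, where
\begin{equation}
u(t,\lambda)=\bigl(e_{\rm H}(\theta,t),\ \gamma\,e_{\rm L}(\theta,t+\tau)\bigr),
\quad \lambda=(\theta,\tau,\gamma).
\end{equation}
Here $\rho$ is an overall SNR scale and $t\in[0,T]$.
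The complex amplitude obeys $0<a_-\le|A|\le a_+$.
The response consists of a delay $|\tau|\le\tau_{\max}$ and a complex amplitude ratio $\gamma\neq0$.

We split $\lambda=(\vartheta,\zeta)$ into $d$ real tested coordinates $\vartheta\in\Theta$ and untested coordinates $\zeta\in Z$.
Both ranges are compact.
Testing the detector-frame chirp mass $\mathcal M$ and the symmetric mass ratio $\eta$ gives $d=2$, as in Ref.~\cite{Sun}.
Testing $\tau$ and $\gamma$ as well gives $d=5$.

In geometric optics, a lensed signal is $\rho\,\ell(\omega)$ with
\begin{equation}
\ell(\omega)=\sum_{k=1}^{K}A_k\,u(t_k,\lambda),
\qquad A_k=a_k\,e^{i\varphi}\,i^{m_k}.
\label{eq:lens}
\end{equation}
We allow $2\le K\le K_{\max}$, $a_k\in[a_-,a_+]$, and relative Morse indices $m_k\in\{0,1,2,3\}$ with $m_1=0$.
The ordered times $t_k\in[0,T]$ are at least $\Delta$ apart, where $\Delta>2\tau_{\max}$.
For H and L we can take $\Delta=21\,{\rm ms}$, so the images may overlap for almost their whole duration.
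The symbol $\omega$ collects all these parameters and ranges over a compact set $\Omega$.
No lens potential is assumed.
When $\|\ell\|=1$, $\rho$ is the network SNR.

The efficiency results use one property of the waveform family.

\begin{assumption}
\label{as:id}
The templates are three times continuously differentiable on a neighborhood of the parameter range.
In each detector, the functions $e_I$, $\partial_te_I$, and $\partial_{\theta^a}e_I$, taken at finitely many distinct pairs $(\theta,t)$, are linearly independent over $\mathbb C$.
\end{assumption}

This is a first-order form of strong identifiability for mixtures \cite{Chen}.
Appendix~\ref{app:id} proves it for nonspinning post-Newtonian templates on any frequency interval.

\subsection{Unrelated mergers and testing problem}

Under the unrelated-merger hypothesis, we single out one merger and write the data as
\begin{equation}
x=y+\rho A\,u(t,\vartheta,\zeta).
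\label{eq:null}
\end{equation}
The remainder $y$ contains the other mergers, the noise, and any glitches.
We choose a positive continuous envelope $\pi$ on $\Theta$, with integral at least one, and set
\begin{equation}
\nu({\rm d}t,{\rm d}\vartheta)=T^{-1}\pi(\vartheta)\,{\rm d}t\,{\rm d}\vartheta .
\end{equation}
The class $\mathcal N$ consists of all distributions of the form~\eqref{eq:null}, with parameters in the stated ranges, for which the conditional distribution of $(t,\vartheta)$ given $(y,A,\zeta)$ is at most $\nu$.
The joint distribution of $(y,A,\zeta)$ is arbitrary.

This class describes physical overlaps.
Suppose that the mergers are independent of one another and of the noise, with uniform arrival times independent of their other parameters.
Select the merger with the largest $|A|$.
The selection uses only amplitudes, so its $(t,\vartheta)$ retains the single-merger conditional distribution given $(A,\zeta)$.
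It is then enough that $\pi$ bounds the single-merger density of $\vartheta$ given $(A,\zeta)$.
One envelope can cover many populations at once.

A test has level $\alpha$ if its FPR is at most $\alpha$ for every member of $\mathcal N$.
Its efficiency at $\omega$ is the probability of reporting lensing when $x=\rho\ell(\omega)+n$ with Gaussian noise.

\subsection{Test construction}

\subsubsection{Replacement $p$-value}

Let $S(x)$ be any measurable score, with smaller values indicating lensing.
We subtract a trial merger and reinject it at new coordinates,
\begin{equation}
x'=x+\rho A\,[u(t',\vartheta',\zeta)-u(t,\vartheta,\zeta)].
\end{equation}
The replacement $p$-value is
\begin{equation}
p(x)=\sup_{A,\zeta,t,\vartheta}\ \nu\{(t',\vartheta'):\ S(x')\le S(x)\}.
\label{eq:p}
\end{equation}
We report lensing when $p(x)\le\alpha$.
The supremum removes the need to know which part of the data belongs to the selected merger.

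\subsubsection{Detachment score}

The score first requires a lensed fit that leaves no loud template in the residual.
For a residual $w$, define
\begin{equation}
\|w\|_*=\max_{t,\lambda}\ \max_{|m|\le2}\ c_m\,|\langle w,\partial^m u(t,\lambda)\rangle| .
\end{equation}
The maximum runs over a compact neighborhood of the parameter range and over derivatives of order at most two, with fixed weights $c_m>0$.
This is a norm on the closed span of the templates, and it is bounded by a constant times $\|w\|$.
We require only that the matched-filter output of the data be twice continuously differentiable.
For Gaussian noise this holds almost surely, and
\begin{equation}
\beta_r=\Pr(\|n\|_*>r)\to0\quad{\rm as}\quad r\to\infty .
\end{equation}

The score then asks whether one image prefers different source parameters from the others.
Let $Q(\omega)$ project orthogonally to the tangent space of $\ell$ at $\omega$, and define
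\begin{equation}
D_k=A_k\,\partial_\vartheta u(t_k,\lambda),\qquad M_k=(QD_k)^{\rm T}(QD_k).
\end{equation}
The $d\times d$ matrix $\rho^2M_k$ is the Fisher information for detaching image $k$.
It includes all cross terms between overlapping images, and it is positive definite by Lemma~\ref{lem:geom}(b).
Let $P_k(\omega)$ project onto the range of $QD_k$, let $V_d$ be the volume of the unit $d$-ball, and set
\begin{equation}
\Gamma_k(\omega)=\frac{V_d\,\pi(\vartheta)}{\sqrt{\det M_k}} .
\end{equation}
With $w=x-\rho\ell(\omega)$ and a fixed threshold $r$, the score is
\begin{equation}
S(x)=\rho^{-d}\min_{\omega:\,\|w\|_*\le r}\ \max_{k}\ \Gamma_k(\omega)\,\|P_k(\omega)w\|^d .
\label{eq:S}
\end{equation}
We set $S=\infty$ if no fit passes the threshold.
Each term in Eq.~\eqref{eq:S} is the population weight of an error ellipsoid that just reaches the observed disagreement.

\section{Results and discussion}
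\label{sec:results}

\subsection{False-positive rate under population shift}

The first result needs neither high SNR nor Assumption~\ref{as:id}.

\begin{theorem}
\label{th:valid}
For any score and any $\rho$, the test $p(x)\le\alpha$ has level $\alpha$.
More generally, suppose that the conditional distribution of $(t,\vartheta)$ is at most $C\nu$ within the stated ranges, and that the selected merger falls outside those ranges with probability $\epsilon$.
Then
\begin{equation}
{\rm FPR}\le C\alpha+\epsilon .
\label{eq:valid}
\end{equation}
\end{theorem}

\noindent\textit{Proof.}
Condition on $(y,A,\zeta)$.
Define $g(t,\vartheta)=S(y+\rho Au(t,\vartheta,\zeta))$ and $G(c)=\nu\{g\le c\}$.
If the merger is within range, its true parameters enter the supremum in Eq.~\eqref{eq:p}, and hence $p(x)\ge G(g(t,\vartheta))$.
The set $\{G(g)\le\alpha\}$ is a nested union of sets $\{g\le c\}$ with $G(c)\le\alpha$.
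Its $\nu$-measure is therefore at most $\alpha$, and its conditional probability is at most $C\alpha$.
Averaging over $(y,A,\zeta)$ and adding $\epsilon$ proves the claim.\hfill$\square$

\medskip
An error in the envelope costs one factor of $C$, however many mergers overlap.
The proof does not use the form of $u$.
It therefore also covers higher modes and precession, provided the subtracted family contains the true merger, and it can calibrate a neural score such as that of Ref.~\cite{Sun}.
A rise from $1\%$ to $26\%$ cannot occur between populations that lie under the same envelope.

The integral in Eq.~\eqref{eq:p} can be sampled without losing the guarantee, as in Ref.~\cite{Dufour}.
Draw $B$ replacements from $\nu/|\nu|$, where $|\nu|$ is the total mass.
Let $B_*$ be the largest number that satisfy $S(x')\le S(x)$, over all trial subtractions, and use $\hat p=|\nu|(1+B_*)/(B+1)$.
If the true coordinates followed $\nu/|\nu|$, exchangeability would give $\Pr(\hat p\le\alpha)\le\alpha/|\nu|$.
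Their actual distribution is at most $C|\nu|$ times that one, so Eq.~\eqref{eq:valid} still holds.

\subsection{Detection efficiency for overlapping images}

A supremum over subtractions could make the test very conservative.
The next result shows that it costs nothing at leading order for the detachment score.
We write $F_d$ for the cumulative distribution of $\chi^2_d$.

\begin{theorem}
\label{th:power}
Let Assumption~\ref{as:id} hold, use the score~\eqref{eq:S}, and fix $r,s>0$.

(a) Uniformly over all $y$, $A$, and $\zeta$, as $\rho\to\infty$,
\begin{equation}
\nu\{(t,\vartheta):S(y+\rho Au)\le s\rho^{-d}\}\le[s+o(1)]\rho^{-d}.
\label{eq:uniform}
\end{equation}

(b) At level $\alpha=s\rho^{-d}$, the efficiency $\mathcal E_\rho(\omega)$ of the replacement test obeys, for every $\omega\in\Omega$,
\begin{equation}
\liminf_{\rho\to\infty}\mathcal E_\rho\ge1-\beta_r-\sum_{k=1}^K\Bigl\{1-F_d\bigl[(s/\Gamma_k)^{2/d}\bigr]\Bigr\}.
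\label{eq:effK}
\end{equation}
For two images, $\Gamma_1=\Gamma_2=\Gamma$ and
\begin{equation}
\liminf_{\rho\to\infty}\mathcal E_\rho\ge F_d\bigl[(s/\Gamma)^{2/d}\bigr]-\beta_r .
\label{eq:eff2}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:power}.
Part (a) is the main step.
It allows $y$ to contain further mergers, lensed copies, or a glitch that cancels the selected merger.
None of these increases the leading constant.
The score $S$ is thus itself an asymptotically valid $p$-value, and the maximization in Eq.~\eqref{eq:p} is needed only for the finite-SNR guarantee.

Loud unrelated mergers consequently become easier to reject.
At fixed two-image efficiency, doubling the SNR lowers the guaranteed FPR by a factor of 4 in the mass plane, and by 32 when the response is also tested.
At any fixed FPR, the efficiency approaches at least $1-\beta_r$, which can be made arbitrarily close to one.

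The geometry also suggests why a common-source posterior is a weak discriminator alone.
In the linearized Gaussian model, that posterior depends on the data only through their projection onto the tangent space of $\ell$.
The disagreement $P_kw$ lies in the orthogonal complement and cancels when the posterior is normalized.
This may contribute to the area under the receiver-operating curve of only 0.592 for the posterior-only classifier of Ref.~\cite{Sun}.

\subsection{Limit for any calibrated classifier}

We next ask whether another statistic, learned or analytic, could do better.

\begin{theorem}
\label{th:converse}
Let Assumption~\ref{as:id} hold, and consider any family of tests with level $s\rho^{-d}$.
Fix $K$, the Morse indices, and one image $k$.
Let its arrival time take all values in $(0,T)$ more than $\Delta$ from the other images.
Let the remaining continuous parameters range over any nonempty open set.
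If, for some $s'>0$, all these configurations satisfy
\begin{equation}
\liminf_{\rho\to\infty}\mathcal E_\rho(\omega)\ge F_d\bigl[(s'/\Gamma_k(\omega))^{2/d}\bigr],
\label{eq:hyp}
\end{equation}
then
\begin{equation}
s\ge s'\left[1-\frac{2(K-1)\Delta}{T}\right].
\label{eq:converse}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:converse} and uses only Gaussian noise.
For two images with $T=0.6\,{\rm s}$ and $\Delta=21\,{\rm ms}$, the bracket equals 0.93.
Equation~\eqref{eq:eff2} is therefore optimal up to $7\%$ in FPR and the arbitrarily small loss $\beta_r$.
For more images, each term of the sum in Eq.~\eqref{eq:effK} is unavoidable in the sense of Eq.~\eqref{eq:converse}, and the sum is at most $K$ times its largest term.

This optimality refers to the class $\mathcal N$, in which the phase, the untested coordinates, and the remainder are unrestricted.
A test that assumes distributions for these can be more sensitive, but it then depends on those assumptions.

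\subsection{Physical scale and scope}

The efficiency law takes a simple form if cross terms between two images are neglected.
We also give each image a free phase, which can only increase $\Gamma$.
Let $\rho_1$ and $\rho_2$ be the network SNRs of the images, with $\rho^2=\rho_1^2+\rho_2^2$.
Let $\mathsf g$ be the Fisher metric of a unit-norm signal in $\vartheta$, with amplitude, time, and phase projected out \cite{Owen}.
Removing the displacement common to both images gives
\begin{equation}
\rho^2M_k=\rho_{\rm eff}^2\,\mathsf g,\qquad \rho_{\rm eff}=\rho_1\rho_2/\rho .
\end{equation}
With $\kappa=\pi/\sqrt{\det\mathsf g}$, the leading term of Eq.~\eqref{eq:eff2} becomes
\begin{equation}
\mathcal E\simeq
\begin{cases}
{\rm erf}\bigl[\alpha\rho_{\rm eff}/(2\sqrt2\,\kappa)\bigr], & d=1,\\[2pt]
1-\exp\bigl[-\alpha\rho_{\rm eff}^2/(2\pi\kappa)\bigr], & d=2.
\end{cases}
\label{eq:closed}
\end{equation}
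In the second line, $2\pi$ is the numerical constant.
The population enters only through $\kappa$, its envelope density per unit metric volume.

As an example, take Newtonian chirps and flat noise between 30 and $240\,{\rm Hz}$.
With $X=f/30\,{\rm Hz}$, the phase is $8421(\mathcal M/M_\odot)^{-5/3}X^{-5/3}$.
The signal-weighted moments are
\begin{equation}
\overline{X^j}=\frac{64}{45}\,\frac{8^{j-4/3}-1}{j-4/3}.
\end{equation}
After regression on $1$ and $X$, the variance of $X^{-5/3}$ is
$0.08087-0.30938^2/1.84889=0.0291$.
The coordinate $q=1437(\mathcal M/M_\odot)^{-5/3}$ therefore has unit metric.

Suppose that masses are independent of amplitude and response, and follow ${\rm d}N/{\rm d}\mathcal M\propto\mathcal M^{-b}$ above $5M_\odot$.
For $b\ge8/3$, the density of $q$ is at most $3(b-1)/(5\times98.3)$.
The single envelope $\kappa=0.025$ covers every slope $8/3\le b\le5$ and all their mixtures.
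Table~\ref{tab:example} gives the resulting efficiencies at SNRs for which both images exceed SNR 10.

\begin{table}[t]
\caption{Leading-order efficiency from Eq.~\eqref{eq:closed} for the Newtonian example. The entries omit $\beta_r$, cross terms, and finite-SNR corrections. They are not simulation results or finite-SNR bounds.}
\label{tab:example}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\rho_1:\rho_2$ & $\rho$ & $1\%$ FPR & $0.1\%$ FPR\\
\hline
$1:1$ & 24 & 0.984 & 0.190\\
$1:1$ & 32 & 0.999 & 0.251\\
$2:1$ & 24 & 0.945 & 0.152\\
$2:1$ & 32 & 0.990 & 0.202\\
\end{tabular}
\end{ruledtabular}
\end{table}

For orientation, Ref.~\cite{Sun} reports held-out efficiencies of 0.169 and 0.248 at these two SNRs and $1\%$ FPR.
The comparison is not like for like.
That study uses heavier binaries, higher modes, and real noise, and it rescales each superposition to a prescribed total SNR.
We have not proved that our test exceeds its $35.2\%$ efficiency on its own simulations.

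Three restrictions apply to the efficiency theorems.
They concern dominant-mode images separated by at least $\Delta$, they assume Gaussian noise for the lensed events, and they give no numerical SNR at which the limit becomes accurate.
Theorem~\ref{th:valid} has none of these restrictions.
It does require a correct waveform for one merger and a global maximization over its parameters, whose cost we have not measured.

\section{Conclusion}
\label{sec:conclusion}

We have constructed a test that separates overlapping lensed images from unrelated mergers by subtracting and reinjecting one signal.

The analysis gives three results.
First, the FPR is controlled at every SNR without a model of the noise or of the number of mergers.
An envelope for one merger replaces the simulated multiple-merger population.
Second, the detachment score retains a known efficiency while the FPR falls as $\rho^{-d}$, so loud unrelated mergers set no floor.
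Third, the exponent is optimal, and for two images the constant is within $7\%$ of the limit for any test with the same guarantee.

The efficiency at moderate SNR remains to be measured with full waveforms and detector data.
Because the calibration accepts any score, the detachment score and learned classifiers can then be compared at a common guaranteed FPR.

\appendix

\section{Identifiability of overlapping signals}
\label{app:id}

\subsection{Post-Newtonian templates}

On a compact band of positive frequencies, the stationary-phase template is proportional to $W_I(f)e^{i\Phi}$, with $W_I\neq0$ and $\Phi=\Psi(f;\theta)+2\pi ft$.
For nonspinning binaries \cite{Buonanno},
\begin{equation}
\Psi=\psi_0f^{-5/3}+\psi_2f^{-1}+\cdots ,
\end{equation}
where the omitted part is a finite sum of less singular terms $f^{m/3}(\ln f)^l$.
The leading coefficients are
\begin{equation}
\psi_0\propto\mathcal M^{-5/3},\quad
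\psi_2\propto\frac{\eta^{-2/5}}{\mathcal M}\left(\frac{3715}{756}+\frac{55\eta}{9}\right).
\end{equation}
The $\eta$ derivative of $\psi_2$ is negative for $\eta<0.53$.
Thus $\theta\mapsto(\psi_0,\psi_2)$ is injective with nonsingular Jacobian.

A relation among templates and first derivatives has the form $\sum_jp_jE_j=0$.
Here $E_j=e^{i\Phi_j}$, and $p_j$ is a linear combination of $1$, $f$, and $\partial_{\theta^a}\Psi(f;\theta_j)$.
Each $p_j$ lies in the field $\mathbb F$ of rational functions of $f^{1/3}$ and $\ln f$, which is closed under differentiation.

We use a classical elimination argument.
Suppose that the $E_j$ are dependent over $\mathbb F$, and take a shortest relation.
It can be written as $1+\sum_{j\ge2}q_jE_j/E_1=0$ with nonzero $q_j\in\mathbb F$.
Differentiation gives a shorter relation, so all its coefficients vanish.
Hence $q_2E_2/E_1$ is constant and $E_2/E_1\in\mathbb F$.

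Continue this identity analytically in $\ln f$.
Along a ray from the origin, a nonzero element of $\mathbb F$ is bounded above and below by powers of $|f|$ as $|f|\to0$ or $\infty$.
If $\theta_1\ne\theta_2$, the difference $\Phi_2-\Phi_1$ is dominated near zero by a nonzero real multiple of $f^{-5/3}$ or $f^{-1}$.
Otherwise it equals $2\pi f(t_2-t_1)$ with $t_2\neq t_1$.
In either case $|E_2/E_1|$ grows or decays faster than every power along a suitable ray, which is a contradiction.

Every $p_j$ therefore vanishes.
Its coefficients of $f^{-5/3}$ and $f^{-1}$ force the weights of the $\theta$ derivatives to vanish, and the weights of $1$ and $f$ then vanish too.
This proves Assumption~\ref{as:id}.
The same argument covers Newtonian templates with $\theta=\psi_0$.

\subsection{Geometry of the lensed family}

\begin{lemma}
\label{lem:geom}
Under Assumption~\ref{as:id}, the following hold.

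(a) The map $\ell$ is injective on $\Omega$.

(b) If $A\,\partial_\lambda u(t,\lambda')h=\partial_\omega\ell(\omega)\sigma$ with $A\ne0$, then $h=0$ and $\sigma=0$.

(c) Let $y=\ell(\omega^0)-Au(t^0,\lambda^0)$ with $A\neq0$.
For all but finitely many $t$, the equation $\ell(\omega)=y+Au(t,\lambda')$ has at most one solution $(\omega,\lambda')$.
In that solution, $Au(t,\lambda')$ is one of the images of $\omega$.
\end{lemma}

\noindent\textit{Proof.}
(a) By linear independence, the H component determines $K$, $\theta$, and all $(t_k,A_k)$.
The L component then determines $\tau$ and $\gamma$.

(b) The H component reads
\begin{multline}
A\,\partial_\theta e_{\rm H}(\theta',t)h_\theta
=\sum_k\bigl[\delta A_k\,e_{\rm H}+A_k\delta t_k\,\partial_te_{\rm H}\\
+A_k\,\partial_\theta e_{\rm H}\,\delta\theta\bigr](\theta,t_k).
\end{multline}
The pair $(\theta',t)$ coincides with at most one image.
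Since $K\ge2$, another image gives $\delta\theta=0$.
Independence then gives $h_\theta=0$ and $\delta A_k=\delta t_k=0$ for all $k$.
The L component reduces to
\begin{multline}
A\bigl[h_\gamma e_{\rm L}+\gamma'h_\tau\partial_te_{\rm L}\bigr](\theta',t+\tau')\\
=\sum_kA_k\bigl[\delta\gamma\,e_{\rm L}+\gamma\,\delta\tau\,\partial_te_{\rm L}\bigr](\theta,t_k+\tau).
\end{multline}
A noncoincident image gives $\delta\gamma=\delta\tau=0$, and hence $h_\gamma=h_\tau=0$.

(c) Let $\mathcal T_{\rm H}$ and $\mathcal T_{\rm L}$ be the finite sets of arrival times in the template expansions of the two components of $y$.
Exclude $t$ from the finite set $\mathcal T_{\rm H}\cup(\mathcal T_{\rm H}+\mathcal T_{\rm L}-\mathcal T_{\rm L})$.
The template $e_{\rm H}(\theta',t)$ does not occur in $y$.
Some image $k$ must therefore have $t_k=t$, $A_k=A$, and $\theta=\theta'$.
The H components of the other images sum to that of $y$, which fixes $\theta$ and all their $(t_j,A_j)$.

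Choose $j\ne k$, so that $t_j\in\mathcal T_{\rm H}$.
Because $\Delta>2\tau_{\max}$, we have $t_j+\tau\ne t+\tau'$, and thus $t_j+\tau\in\mathcal T_{\rm L}$.
If $(\tau,\gamma)\ne(\tau',\gamma')$, the template $e_{\rm L}(\theta,t+\tau)$ must also occur in $y$.
Then $t=t_j+(t+\tau)-(t_j+\tau)$ is an excluded time.
Hence $\lambda'=\lambda$.
Finally, the L component of $y$ equals $\gamma\sum_{j\ne k}A_je_{\rm L}(\theta,t_j+\tau)$, which fixes $\tau$ and $\gamma$.\hfill$\square$

\section{Proof of Theorem~\ref{th:power}}
\label{app:power}

For given $(y,A,\zeta,t)$, call $(\vartheta,\omega)$ admissible if
\begin{equation}
\|y+\rho Au(t,\vartheta,\zeta)-\rho\ell(\omega)\|_*\le r .
\end{equation}

\begin{lemma}
\label{lem:rigid}
There are constants $\delta,c_1,\rho_0>0$, independent of $(y,A,\zeta,t)$, with the following property.
For $\rho\ge\rho_0$, two admissible pairs with $|\vartheta_1-\vartheta_2|\le\delta$ obey
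\begin{equation}
\xi\equiv|\vartheta_1-\vartheta_2|+|\omega_1-\omega_2|\le c_1/\rho .
\end{equation}
\end{lemma}

\noindent\textit{Proof.}
Subtracting the two residuals eliminates $y$ and gives
\begin{multline}
\bigl\|A[u(t,\vartheta_1,\zeta)-u(t,\vartheta_2,\zeta)]\\
-[\ell(\omega_1)-\ell(\omega_2)]\bigr\|_*\le2r/\rho .
\label{eq:diff}
\end{multline}
By Lemma~\ref{lem:geom}(a) and compactness, $\omega_1$ and $\omega_2$ lie in the same component of $\Omega$ and are arbitrarily close when $\delta$ is small and $\rho$ is large.
By Lemma~\ref{lem:geom}(b) and compactness, there is a uniform $c>0$ such that
\begin{equation}
\|A\,\partial_\vartheta u\,h-\partial_\omega\ell\,\sigma\|_*\ge c(|h|+|\sigma|).
\end{equation}
Taylor expansion of Eq.~\eqref{eq:diff} gives $c\xi-c'\xi^2\le2r/\rho$ with a uniform $c'>0$.
Choose $\delta$ and $\rho_0$ so that $\xi\le c/(2c')$.
Then $\xi\le4r/(c\rho)$.\hfill$\square$

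\medskip
\noindent\textit{Uniform bound.}
Define
\begin{equation}
J_\rho(t)=\rho^d\int_{\{\vartheta:\,S(y+\rho Au)\le s\rho^{-d}\}}\pi(\vartheta)\,{\rm d}\vartheta .
\end{equation}
Every accepted $\vartheta$ belongs to an admissible pair.
Cover $\Theta$ by finitely many sets of diameter at most $\delta$.
By Lemma~\ref{lem:rigid}, the accepted part of each set has diameter at most $c_1/\rho$.
Hence $J_\rho(t)$ is bounded by a constant independent of $(\rho,y,A,\zeta,t)$ for $\rho\ge\rho_0$.

\medskip
\noindent\textit{Limit of the remainder.}
Take a sequence $(y_\rho,A_\rho,\zeta_\rho)$ that attains the limit superior of $T^{-1}\int J_\rho\,{\rm d}t$, maximized over these variables.
We may assume that some $(t^0_\rho,\vartheta^0_\rho)$ is accepted for each $\rho$, with fit $\omega^0_\rho$.
Pass to a subsequence on which these parameters converge, together with $A_\rho\to A$ and $\zeta_\rho\to\zeta$.
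Admissibility gives, in $\|\cdot\|_*$,
\begin{equation}
y_\rho/\rho\to y_\infty=\ell(\omega^0)-Au(t^0,\vartheta^0,\zeta).
\end{equation}

Fix $t$ outside the finite exceptional set of Lemma~\ref{lem:geom}(c).
Every limit point of admissible pairs at this $t$ solves $\ell(\omega)=y_\infty+Au(t,\vartheta,\zeta)$.
If there is no solution, $J_\rho(t)=0$ for large $\rho$.
Otherwise all admissible pairs converge uniformly to the unique solution $(\vartheta^*,\omega^*)$, in which the merger is some image $k$.

\medskip
\noindent\textit{Sharp constant.}
Whenever admissible pairs exist, choose one, $(\vartheta_\rho,\omega_\rho)$, with residual $w_\rho$.
By Lemma~\ref{lem:rigid}, every other pair is $(\vartheta_\rho+h/\rho,\omega_\rho+\sigma/\rho)$ with $|h|+|\sigma|\le c_1$.
Its residual is
\begin{equation}
w=w_\rho+D_kh-\partial_\omega\ell\,\sigma+o(1),
\end{equation}
where the derivatives are evaluated at $\omega^*$ and the error is uniform in the Hilbert norm.

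The range of $P_k(\omega)$ is spanned by smooth combinations of templates and their first derivatives.
The bound $\|w\|_*\le r$ includes second derivatives, so $P_k(\omega)w=P_k(\omega^*)w+o(1)$.
Also $P_k\partial_\omega\ell=0$ and $P_kD_k=QD_k$.
Acceptance therefore requires
\begin{equation}
\|P_kw_\rho+QD_kh\|\le(s/\Gamma_k)^{1/d}+o(1),
\end{equation}
with all operators evaluated at $\omega^*$.
This confines $h$ to an ellipsoid.
Its center depends on $w_\rho$, but its volume does not:
\begin{equation}
\frac{V_d\,s}{\Gamma_k\sqrt{\det M_k}}+o(1)=\frac{s}{\pi(\vartheta^*)}+o(1).
\end{equation}
Continuity of $\pi$ gives $\limsup J_\rho(t)\le s$.
This holds for almost every $t$, and $J_\rho$ is uniformly bounded.
The reverse Fatou lemma proves part (a).

\medskip
\noindent\textit{Efficiency.}
Let $x=\rho\ell(\omega)+n$ and $s'<s$.
Suppose that $\|n\|_*\le r$ and $\Gamma_k\|P_kn\|^d\le s'$ for all $k$.
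Using the true $\omega$ in Eq.~\eqref{eq:S} gives $S(x)\le s'\rho^{-d}$.
Each trial subtraction in Eq.~\eqref{eq:p} is a particular choice of $y$.
Part (a) thus gives $p(x)\le s\rho^{-d}$ for all sufficiently large $\rho$.
Since $\|P_kn\|^2$ is $\chi^2_d$, a union bound followed by $s'\uparrow s$ proves Eq.~\eqref{eq:effK}.

For $K=2$, the sum $D_1+D_2=\partial_\vartheta\ell$ is tangent to the lensed family.
Hence $QD_1=-QD_2$, so $P_1=P_2$ and $\Gamma_1=\Gamma_2$.
Only one condition remains, which proves Eq.~\eqref{eq:eff2}.\hfill$\square$

\section{Proof of Theorem~\ref{th:converse}}
\label{app:converse}

Let $\mathcal R_\rho$ be the set of data on which the test reports lensing.
Write $\omega=(t,\omega')$, where $t$ is the time of image $k$, and keep the image labels fixed as $t$ varies.
Choose a smooth probability density $f(\omega')$ with compact support in the given open set.
Choose a smooth cutoff $0\le\chi(\omega)\le1$ with compact support in the allowed configurations, and put $W=f\chi/T$.

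For each $\omega'$, let $y$ be Gaussian noise plus all images except $k$.
Add a merger with amplitude $\rho A_k$, the same $\zeta$, and random coordinates $(t,\vartheta')$.
Fix $h_0>0$.
For large $\rho$, the set $|\vartheta'-\vartheta|\le h_0/\rho$ has $\nu$-measure below one.
We can therefore choose a probability distribution that equals $\nu$ on this set and is at most $\nu$ elsewhere.
The resulting model belongs to $\mathcal N$.

Apply the level condition, substitute $\vartheta'=\vartheta+h/\rho$, and average with $W$.
This gives
\begin{multline}
s\ge\int_{|h|\le h_0}{\rm d}h\int{\rm d}\omega\,W(\omega)\,\pi(\vartheta+h/\rho)\\
\times\Pr\bigl[\rho\ell(\omega)+D_kh+O(\rho^{-1})+n\in\mathcal R_\rho\bigr].
\end{multline}
Decompose $D_kh=\partial_\omega\ell\,\sigma(\omega,h)+QD_kh$, and change variables to $\tilde\omega=\omega+\sigma/\rho$.
For large $\rho$ this is a diffeomorphism on the support of $W$, with Jacobian $1+O(\rho^{-1})$.
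The signal becomes $\rho\ell(\tilde\omega)+Q(\tilde\omega)D_k(\tilde\omega)h+O(\rho^{-1})$.
A shift of order $\rho^{-1}$ in a Gaussian mean changes any probability by $O(\rho^{-1})$.
Dropping the tildes, we obtain
\begin{multline}
s+o(1)\ge\int{\rm d}\omega\,W(\omega)\,\pi(\vartheta)\int_{|h|\le h_0}{\rm d}h\\
\times\Pr\bigl[\rho\ell(\omega)+QD_kh+n\in\mathcal R_\rho\bigr].
\label{eq:lower}
\end{multline}

Fix $\omega$, and use orthonormal coordinates $z\in\mathbb R^d$ on the range of $P_k$.
Let $\phi(z)$ be the standard normal density, and define
\begin{equation}
\psi_\rho(z)=\Pr[\rho\ell+n\in\mathcal R_\rho\mid P_kn=z].
\end{equation}
Then $0\le\psi_\rho\le1$ and $\mathcal E_\rho=\int\psi_\rho\phi\,{\rm d}z$.
The probability in Eq.~\eqref{eq:lower} is $\int\psi_\rho(z)\phi(z-QD_kh)\,{\rm d}z$.
Given $z_0$ and $\varepsilon>0$, choose $h_0$ so large that, throughout the support of $W$, its integral over $h$ is at least
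\begin{equation}
\frac{1-\varepsilon}{\sqrt{\det M_k}}\int_{|z|\le z_0}\psi_\rho\,{\rm d}z .
\label{eq:ball}
\end{equation}

Set $c=(s'/\Gamma_k)^{1/d}$, take $z_0>c$ on this support, and let $\phi_c$ be the value of $\phi$ at radius $c$.
The Neyman--Pearson inequality $(\psi_\rho-\mathbf 1_{|z|\le c})(\phi-\phi_c)\le0$ holds pointwise.
Integrating it over $|z|\le z_0$ and using Eq.~\eqref{eq:hyp} yields
\begin{equation}
\liminf_{\rho\to\infty}\int_{|z|\le z_0}\psi_\rho\,{\rm d}z\ge V_dc^d-\frac{1-F_d(z_0^2)}{\phi_c}.
\end{equation}

Insert this bound and Eq.~\eqref{eq:ball} into Eq.~\eqref{eq:lower}, and apply Fatou's lemma.
Then let $\varepsilon\to0$ and $z_0\to\infty$.
Since $\pi(\vartheta)V_dc^d/\sqrt{\det M_k}=s'$, we find $s\ge s'\int W\,{\rm d}\omega$.
For every $\omega'$, the allowed times have total length at least $T-2(K-1)\Delta$.
Letting $\chi\uparrow1$ proves Eq.~\eqref{eq:converse}.\hfill$\square$

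\end{document}
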